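\documentclass[letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\CC{\mathcal C}
\def\DD{\mathcal D}
\def\BB{\mathcal B}
\def\kk{\Bbbk}
\def\qq{\mathfrak q}
\def\HT{H_{T}}
\def\HG{H_{G}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\syzord}{syzord}

\begin{document}

\title{Syzygies of big polygon spaces for arbitrary linear actions}
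\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Franz and Huang found the syzygy order of the equivariant cohomology of a
  big polygon space for the standard torus action. We compute it for every
  subtorus and, more generally, for linear actions of any compact Lie
  group~$G$ such that $H^*(BG)$ is polynomial. For the standard action we
  obtain the minimal free resolution and the cohomology of the
  Atiyah--Bredon sequence at every position. We also classify the length
  vectors that give $k$-th syzygies, for all~$k$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth action of the torus $T=(S^1)^r$ on a closed manifold~$X$.
We take cohomology with coefficients in a field~$\kk$, for the moment of
characteristic~$0$. The orbits of dimension at most~$i$ form a
subspace~$X_i$, and this filtration leads to the Atiyah--Bredon sequence
\begin{equation}
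  \label{eq:AB}
  0\to\HT^*(X)\to\HT^*(X_0)\to\HT^{*+1}(X_1,X_0)\to\dots
  \to\HT^{*+r}(X_r,X_{r-1})\to0.
\end{equation}
We number its terms from $-1$ to~$r$. Exactness at the first two positions
is what the Chang--Skjelbred or GKM method for computing $\HT^*(X)$ requires.

A finitely generated module~$M$ is a \emph{$k$-th syzygy} if there is an
exact sequence $0\to M\to F^1\to\dots\to F^k$ with finitely generated free
modules~$F^i$. The supremum of these~$k$ is the \emph{syzygy order}
$\syzord M$. Allday--Franz--Puppe proved that \eqref{eq:AB} is exact at all
positions $\le k-2$ if and only if $\HT^*(X)$ is a $k$-th syzygy
over~$H^*(BT)$. They also showed that for orientable~$X$ the syzygy order is
less than~$r/2$ unless $\HT^*(X)$ is free \cite[Thm.~1.1, Cor.~1.4]{AFP14}.
Franz~\cite{Franz15} introduced big polygon spaces to show that this bound
is sharp. They are defined as follows.

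Write $[r]=\{1,\dots,r\}$. For $\ell\in\R^r$ and $J\subset[r]$, put
$\ell(J)=\sum_{j\in J}\ell_j$ and $J^c=[r]\setminus J$. The set~$J$ is
\emph{long} if $\ell(J)>\ell(J^c)$ and \emph{short} if $\ell(J)<\ell(J^c)$.
The length vector~$\ell$ is \emph{generic} if each set is one or the other.
We always order length vectors so that $0\le\ell_1\le\dots\le\ell_r$. For
generic~$\ell$ and $p,q\ge1$, the \emph{big polygon space}~$X(\ell)$ is the
closed orientable manifold given by
\begin{equation}
  \label{eq:def-X}
  \|u_j\|^2+\|z_j\|^2=1\quad(1\le j\le r),
  \qquad
  \ell_1u_1+\dots+\ell_ru_r=0,
\end{equation}
where $u_j\in\C^p$ and $z_j\in\C^q$. In the \emph{standard action}, the
$j$-th factor of~$T$ multiplies $z_j$ by scalars.

Call an element~$j$ of a long set~$J$ a \emph{pivot} if $J\setminus j$ is
short, and let $\piv J$ be the set of pivots. For $I\subset[r]$ we define
\begin{equation}
  \label{eq:def-mu}
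  \mu_I(\ell)=\min\bigl\{\,\#(I\cap\piv J)\bigm|
  \text{$J$ long, $I\cap\piv J\ne\emptyset$}\,\bigr\},
\end{equation}
with $\min\emptyset=\infty$, and we put $\mu(\ell)=\mu_{[r]}(\ell)$. The
following was conjectured in~\cite{Franz15} and proved in
\cite[Thm.~1.2]{FH}.

\begin{theorem}[Franz--Huang]
  \label{thm:FH}
  For the standard action, $\syzord\HT^*(X(\ell))=\mu(\ell)-1$.
\end{theorem}

Real analogues with an action of~$(\Z_2)^r$ are treated in \cite{Puppe}
and~\cite[Sec.~5]{FH}. Big polygon spaces have also been studied in positive
characteristic \cite[Sec.~9]{AFP21} and together with complex
conjugation~\cite{Chaves}. In this paper we extend Theorem~\ref{thm:FH} to
arbitrary linear actions and to the whole sequence~\eqref{eq:AB}. From now
on, $\kk$ is any field.

Let $G$ be a compact Lie group such that $R=H^*(BG)$ is a polynomial ring.
Examples are tori and unitary groups over any field, and all connected
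groups in characteristic~$0$. Let $V_1,\dots,V_r$ be non-zero unitary
representations of~$G$ with Euler classes $x_1,\dots,x_r\in R$. Taking
$z_j\in V_j$ in~\eqref{eq:def-X}, we get a $G$-manifold~$X(\ell;V)$. Our
main result says that its syzygy order depends on the action only through
the set
\begin{equation}
  \label{eq:def-I}
  I=\bigl\{\,j\in[r]\bigm|
  \hgt(x_j,\dots,x_r)>\hgt(x_{j+1},\dots,x_r)\,\bigr\},
\end{equation}
where $\hgt$ denotes the height of an ideal in~$R$.

\begin{theorem}
  \label{thm:main}
  For all $G$, $V$ and~$\ell$ as above,
  \[
    \syzord\HG^*(X(\ell;V))=\mu_I(\ell)-1.
  \]
  In particular, $\HG^*(X(\ell;V))$ is free over~$R$ if and only if no
  element of~$I$ is a pivot of a long set.
\end{theorem}

\begin{corollary}
  \label{thm:subtori}
  Let $G\subset T$ be a subtorus. Among the sets $I\subset[r]$ such that
  the standard generators $t_j\in H^2(BT)$ with $j\in I$ restrict to a
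  basis of~$H^2(BG)$, choose one with maximal~$\ell(I)$. Then
  $\syzord\HG^*(X(\ell))=\mu_I(\ell)-1$.
\end{corollary}

Restriction to a subtorus can change the syzygy order in either direction.
For $\ell=(1,\dots,1)$ and $r=2m+1$, every subtorus of codimension $c<r$
gives the order $\max(m-c,0)$. For $\ell=(1,\dots,1,2)$ and $r=2m+2\ge4$,
the order is $0$ for~$T$, but $m-1$ for the product of the first $r-1$
circles.

The syzygy order locates only the first failure of exactness
in~\eqref{eq:AB}. To describe all of them, call a long set \emph{critical of
index~$i$}, where $i\ge1$, if its set of pivots is
$\tau_i=\{r-i+1,\dots,r\}$. It will turn out that $\mu(\ell)$ is the
smallest index of a critical set.

\begin{theorem}
  \label{thm:AB-intro}
  For the standard action on~$X(\ell)$, the sequence~\eqref{eq:AB} is exact
  at position~$i$ if and only if there is no critical set of index $i$
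  or~$i+2$.

  More precisely, its cohomology at position~$i$ is $E_i\oplus E_{i+2}$,
  where $E_i$ has a filtration with the following quotients. Each critical
  set $J\ne\tau_i$ of index~$i$ contributes two copies of
  $R/(t_{w+1}^q,\dots,t_r^q)$, where $w=\max(J\setminus\tau_i)$. If $\tau_i$
  is itself critical of index~$i$, it contributes one copy of
  $R/(t_1^q,\dots,t_r^q)$.
\end{theorem}

Here and below we suppress degree shifts. We identify the modules~$E_i$
themselves in Theorem~\ref{thm:ext}, and the minimal free resolution
of~$\HT^*(X(\ell))$ in Theorem~\ref{thm:structure}. The latter generalizes
Franz's computation for equilateral~$\ell$ \cite[Sec.~5]{Franz15}.

Generic length vectors with the same long sets are \emph{equivalent}, and
the equivalence classes are the \emph{chambers}. Their numbers~$N_r$ are
$1,1,2,3,7,21$ for $r=1,\dots,6$, see~\cite{HR}. For $r=2m+1$ and $r=2m+2$,
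the chambers of syzygy order~$m$ were found in~\cite{Franz15} and those of
order~$m-1$ in~\cite[Cor.~1.3]{FH}. For order~$m-2$, Franz and Huang report
computer counts for $r=9$ and $r=10$, and they doubt that lower orders admit
a simple description. Our third result covers all orders.

\begin{theorem}
  \label{thm:class}
  Let $k\ge0$ and $c=r-2k\ge1$. Truncating $\ell$ to $(\ell_1,\dots,\ell_c)$
  defines an injective map
  \[
    \{\text{chambers in $\R^r$ with $\syzord\HT^*(X(\ell))\ge k$}\}
    \longrightarrow\{\text{chambers in $\R^c$}\},
  \]
  which lowers the syzygy order by exactly~$k$. For $k\ge1$ it is bijective
  if and only if $c\le6$. For $c\ge2$ its image has at least $N_{c-1}$
  elements.
\end{theorem}

Proposition~\ref{thm:explicit} describes these chambers by explicit
inequalities. As a consequence of the theorem, for every $m\ge2$ there are
exactly $7-2=5$ chambers of order~$m-2$ if $r=2m+1$, and $21-3=18$ if
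$r=2m+2$. These are the numbers observed in~\cite[Sec.~4]{FH} for $m=4$.

Our proofs do not use Theorem~\ref{thm:FH}. They rest on filtering the
Koszul complex by the distance of a set from the short sets. We do this for
independent variables in Section~\ref{sec:koszul} and pass to arbitrary
Euler classes in Section~\ref{sec:change}. Section~\ref{sec:big} contains
the topology and the proofs of Theorems \ref{thm:main}
and~\ref{thm:AB-intro}, and Section~\ref{sec:class} that of
Theorem~\ref{thm:class}. Orthogonal representations are discussed in
Section~\ref{sec:real}.

\section{Koszul complexes and shifted families}
\label{sec:koszul}

Let $M$ be a finitely generated module over a polynomial ring~$R$
over~$\kk$, and write $M^\vee=\Hom_R(M,R)$. If $M$ is the cokernel of a
map~$f$ of finitely generated free modules, put $\Tr M=\coker f^\vee$. We
use three standard facts, see \cite{AB} and~\cite[Sec.~16E]{BV}. Firstly,
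\begin{equation}
  \label{eq:syz-pd}
  \syzord M=\min\{\,\hgt\qq-\pd M_\qq\mid
  \text{$\qq\subset R$ prime, $\pd M_\qq>0$}\,\},
\end{equation}
where $\pd$ is the projective dimension and $\pd0=0$. Secondly,
\begin{equation}
  \label{eq:syz-ext}
  \syzord M+1=\min\{\,i\ge1\mid\Ext^i_R(\Tr M,R)\ne0\,\}.
\end{equation}
Thirdly, there is an exact sequence
\begin{equation}
  \label{eq:bidual}
  0\to\Ext^1_R(\Tr M,R)\to M\to M^{\vee\vee}\to\Ext^2_R(\Tr M,R)\to0.
\end{equation}

Let $\Delta$ be the set of all subsets of~$[r]$. Given
$x=(x_1,\dots,x_r)\in R^r$, let $\CC(\Delta)$ be the Koszul complex. It is
the exterior algebra over~$R$ with basis~$\Delta$, equipped with the
derivation
\begin{equation}
  dW=\sum_{j\in W}(-1)^{\#\{i\in W\,\mid\,i<j\}}\,x_j\,(W\setminus j).
\end{equation}
As in~\cite{FH}, we write $\CC(L)$ for the submodule spanned by a family
$L\subset\Delta$, and $\DD(L)=\CC(L)+d\,\CC(L)$. The differential induces a
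map $f_L\colon\CC(L)\to\CC(\Delta)/\CC(L)$, and we set
\begin{equation}
  M(L;x)=\coker f_L=\CC(\Delta)/\DD(L).
\end{equation}
The \emph{dual} of~$L$ is $L^*=\{W\mid W^c\notin L\}$. The self-duality of
the Koszul complex matches $W$ with~$\pm W^c$ and identifies $f_L^\vee$
with~$f_{L^*}$. Hence
\begin{equation}
  \label{eq:Tr}
  \Tr M(L;x)\cong M(L^*;x).
\end{equation}

We call $L$ \emph{shifted} if a member of~$L$ stays in~$L$ when one adds an
element to it or exchanges one of its elements for a larger one outside it.
The long sets of a generic length vector form a shifted family with $L^*=L$.
We define pivots, critical sets and the numbers $\mu_I(L)$ and~$\mu(L)$ for
any shifted family by reading `long' as `in~$L$' and `short' as `not
in~$L$'. Note that if $j$ is a pivot of~$J$, then so is every larger element
of~$J$.

If $L$ is shifted, then so are $L^*$ and
\begin{equation}
  L^\circ=\{\,W\in L\mid\piv W=\emptyset\,\}.
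\end{equation}
Put $L_0=\Delta$, $L_1=L$ and $L_{i+1}=(L_i)^\circ$ for $i\ge1$. Thus
$W\in L_i$ means that at least $i$~elements must be removed from~$W$ in
order to leave~$L$. Dually, for $i\ge-1$ let $L^i=((L^*)_{i+1})^*$. This is
the family of sets that can be brought into~$L$ by adding at most
$i$~elements. All these families are shifted.

For the rest of this section $L$ is shifted, and we work over
$A=\kk[y_1,\dots,y_r]$ with $x_j=y_j$. We abbreviate $M(L)=M(L;y)$.
For $W\ne\emptyset$, let $\BB_W$ consist of the elements $mW$ and~$m\,dW$,
where $m$ runs through the monomials in $y_1,\dots,y_{\max W}$. Let
$\BB_\emptyset$ consist of the basis element~$\emptyset$. The next lemma
uses the largest vertex as a cone point, a device familiar from the
near-cones of Bj\"orner--Kalai~\cite{BK}.

\begin{lemma}
  \label{thm:basis}
  The sets~$\BB_W$ with $W\in L$ together form a $\kk$-basis of~$\DD(L)$.
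  Moreover,
  \[
    \{\,c\in\CC(L)\mid dc\in\CC(L)\,\}=\DD(L^\circ).
  \]
\end{lemma}

\begin{proof}
  Grade $\CC(\Delta)$ by~$\Z^r$, giving both $y_j$ and~$\{j\}$ the $j$-th
  unit vector as degree. Then $d$ preserves degrees. Both claims are clear
  in degree~$0$. Fix a non-zero degree with non-negative entries and
  support~$\sigma$, and let $w=\max\sigma$. Setting all $y_j=1$ identifies
  this component with the augmented chain complex of the simplex~$\sigma$.
  The elements of the sets~$\BB_W$ that have this degree become
  \begin{equation}
    \label{eq:basis}
    W\quad\text{and}\quad dW\qquad\text{for $w\in W\subset\sigma$.}
  \end{equation}
  The only term of such a~$dW$ not containing~$w$ is $\pm(W\setminus w)$.
  Hence \eqref{eq:basis} is a basis of the component.

  Let $Y\in L$ be a subset of~$\sigma\setminus w$. Then $Y$ is a linear
  combination of $d(Y\cup w)$ and the sets $(Y\setminus j)\cup w$ with
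  $j\in Y$. These sets and $Y\cup w$ lie in~$L$. So $Y$ and~$dY$ are in the
  span of the elements~\eqref{eq:basis} with $W\in L$, which proves the
  first claim.

  Now suppose $c,dc\in\CC(L)$. Write $c=c_1+dc_2$, where all sets occurring
  in $c_1$ and~$c_2$ contain~$w$. If $W$ occurs in~$c_2$, then
  $W\setminus w$ occurs in~$c$. If $W$ occurs in~$c_1$, then $W\setminus w$
  occurs in~$dc=dc_1$. In both cases $W\setminus w\in L$, and since
  $w=\max W$, this implies $W\in L^\circ$. Thus $c\in\DD(L^\circ)$.
  Conversely, $\DD(L^\circ)$ is a subcomplex contained in~$\CC(L)$.
\end{proof}

Since $d\,\CC(L_{i+1})\subset\CC(L_i)$, the free modules
\begin{equation}
  \label{eq:def-F}
  F_i(L)=\CC(L_i)/\CC(L_{i+1}),\qquad i\ge0,
\end{equation}
form a finite complex~$F(L)$ with differential induced by~$d$.

\begin{proposition}
  \label{thm:resolution}
  The complex~$F(L)$ is the minimal free resolution of~$M(L)$.
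\end{proposition}

\begin{proof}
  By construction, $H_0(F(L))=M(L)$. For $i\ge1$, a cycle in~$F_i(L)$ is
  represented by some $c\in\CC(L_i)$ with $dc\in\CC(L_i)$. By
  Lemma~\ref{thm:basis} we have $c\in\DD(L_{i+1})$, so the cycle is a
  boundary. The non-zero matrix entries of the differential are of the
  form~$\pm y_j$, whence minimality.
\end{proof}

\begin{lemma}
  \label{thm:critical}
  Let $i\ge1$. A set~$W$ lies in $(L^i)^\circ\setminus L^{i-1}$ if and only
  if $i\le r$, $W\subset[r-i]$ and $W\cup\tau_i$ is critical of index~$i$.
\end{lemma}

\begin{proof}
  A set with at least $i$~elements in its complement lies in~$L^i$ if and
  only if adding the $i$~largest of them brings it into~$L$.

  Let $W\in(L^i)^\circ\setminus L^{i-1}$, so that $\#W^c\ge i$. We claim
  that $W\subset[r-i]$. Assume $W\ne\emptyset$, let $w=\max W$, and let $B$
  consist of the $i$~largest elements outside~$W\setminus w$. Then
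  $(W\setminus w)\cup B\in L$. If $w$ were in~$B$, we would get
  $W\in L^{i-1}$. So all elements of~$B$ exceed~$w$, and the claim follows.

  For $W\subset[r-i]$, put $J=W\cup\tau_i$. The condition $W\in(L^i)^\circ$
  says that $J\in L$ and that no element of~$W$ is a pivot of~$J$. The
  condition $W\notin L^{i-1}$ then says that $r-i+1$, and hence every
  element of~$\tau_i$, is a pivot.
\end{proof}

\begin{lemma}
  \label{thm:mu-critical}
  The smallest index of a critical set is $\mu(L)$.
\end{lemma}

\begin{proof}
  Every index is at least~$\mu(L)$, so we may assume $\mu(L)<\infty$. Among
  the sets $J\in L$ with exactly $\mu(L)$ pivots, take one whose elements
  have the largest sum. Suppose that there are $j\in\piv J$ and $j'>j$ with
  $j'\notin J$. Then $J'=(J\setminus j)\cup j'$ lies in~$L$ and has $j'$ as
  a pivot. Any other pivot of~$J'$ is a pivot of~$J$ because $L$ is shifted.
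  Thus $0<\#\piv J'\le\mu(L)$, contradicting the choice of~$J$. So all
  elements of~$[r]$ larger than a pivot of~$J$ belong to~$J$. They are then
  pivots, and $J$ is critical.
\end{proof}

\begin{theorem}
  \label{thm:ext}
  For $i\ge1$ we have
  \[
    \Ext^i_A(M(L^*),A)\cong\DD\bigl((L^i)^\circ\bigr)\bigm/\DD(L^{i-1}).
  \]
  This module has a filtration to which each critical set $W\cup\tau_i$ of
  index~$i$ for~$L$, with $W\subset[r-i]$, contributes two quotients
  $A/(y_j\mid j>\max W)$ if $W\ne\emptyset$, and one quotient~$\kk$ if
  $W=\emptyset$. In particular, $\syzord M(L)=\mu(L)-1$.
\end{theorem}

\begin{proof}
  Under the self-duality of the Koszul complex, $F(L^*)^\vee$ becomes
  \begin{equation}
    \label{eq:dual-complex}
    \CC(L^0)\longrightarrow\CC(L^1)/\CC(L^0)\longrightarrow
    \CC(L^2)/\CC(L^1)\longrightarrow\cdots,
  \end{equation}
  again with differential induced by~$d$. The preimage in~$\CC(L^i)$ of the
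  coboundaries is $\DD(L^{i-1})$. That of the cocycles is
  $\DD((L^i)^\circ)$ by Lemma~\ref{thm:basis}. This proves the formula.

  By the same lemma, the quotient~$E$ has as $\kk$-basis the union of
  the~$\BB_W$ for the sets~$W$ described in Lemma~\ref{thm:critical}. Put
  $E^{\ge0}=E$. For $w\ge1$, let $E^{\ge w}$ be the sum of the homogeneous
  components whose degree has a non-zero entry at some place~$\ge w$. This
  is a submodule. The quotient $E^{\ge w}/E^{\ge w+1}$ is annihilated by
  $y_{w+1},\dots,y_r$, and those~$\BB_W$ with $\max W=w$ form a $\kk$-basis
  of it, where $\max\emptyset=0$. For $w\ge1$ it is therefore free over
  $\kk[y_1,\dots,y_w]$ on the corresponding elements $W$ and~$dW$. This
  gives the filtration. The last claim follows from \eqref{eq:syz-ext},
  \eqref{eq:Tr} and Lemma~\ref{thm:mu-critical}.
\end{proof}

\section{Change of rings}
\label{sec:change}

Let $R$ be a polynomial ring over~$\kk$ on finitely many generators of
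positive degree, and let $x_1,\dots,x_r\in R$ be homogeneous of positive
degree, possibly zero. We make $R$ a graded $A$-algebra via
$y_j\mapsto x_j$. For a shifted family~$L$ we then have
$M(L;x)=M(L)\otimes_AR$. Define $I$ by~\eqref{eq:def-I}. Adding a
homogeneous generator of positive degree to a proper homogeneous ideal
of~$R$ raises its height by at most~$1$. Therefore
\begin{equation}
  \label{eq:def-g}
  g_w\coloneqq\hgt(x_{w+1},\dots,x_r)=\#\{\,j\in I\mid j>w\,\},
  \qquad0\le w\le r.
\end{equation}

The complex $F(L)\otimes_AR$ need not be a resolution. We control it by
means of the well-known invariance of shifted families under triangular
changes of basis in the exterior algebra.

\begin{lemma}
  \label{thm:fibre}
  Let $K\supset\kk$ be a field, made into an $A$-algebra by
  $y_j\mapsto\xi_j$. Let $w$ be the largest index with $\xi_w\ne0$, or $w=0$
  if there is none. Then the dimensions of the spaces
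  $H_i(F(L)\otimes_AK)$ depend only on $L$ and~$w$.
\end{lemma}

\begin{proof}
  This is clear for $w=0$. Otherwise let $e_1,\dots,e_r$ be the generators
  of the exterior algebra over~$K$, and consider the automorphism given by
  \[
    e_w\mapsto e_w/\xi_w,
    \qquad
    e_j\mapsto e_j-(\xi_j/\xi_w)\,e_w\quad(j\ne w).
  \]
  It transforms the Koszul differential for the $w$-th unit vector into the
  one for~$\xi$. Because $\xi_j=0$ for $j>w$, it preserves the span of every
  shifted family, in particular of each~$L_i$. Hence $F(L)\otimes_AK$ is
  isomorphic to the complex for the $w$-th unit vector, which is defined
  over~$\kk$.
\end{proof}

Let $\pi_w$ be the largest~$i$ for which this homology is non-zero, or
$\pi_w=0$ if there is none. By Proposition~\ref{thm:resolution}, $\pi_w$ is
the projective dimension of~$M(L)$ at the prime $(y_{w+1},\dots,y_r)$. Hence
$\pi_0\ge\pi_1\ge\dots\ge\pi_r=0$. We put
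\begin{equation}
  \kappa=\min\{\,g_w-\pi_w\mid\pi_w>0\,\}.
\end{equation}

\begin{lemma}
  \label{thm:acyclic}
  The complex $F'=F(L)\otimes_AR$ is a resolution of~$M(L;x)$ if and only if
  $\kappa\ge0$. In this case $\syzord M(L;x)=\kappa$.
\end{lemma}

\begin{proof}
  For a prime $\qq\subset R$, let $w(\qq)$ be the largest~$j$ with
  $x_j\notin\qq$, or $0$ if there is none. Then $\hgt\qq\ge g_{w(\qq)}$.
  Conversely, for each~$w$ there is a prime~$\qq$ of height~$g_w$ with
  $w(\qq)\le w$, and hence with $\pi_{w(\qq)}\ge\pi_w$. Thus
  \begin{equation}
    \label{eq:kappa}
    \kappa=\min\{\,\hgt\qq-\pi_{w(\qq)}\mid\pi_{w(\qq)}>0\,\}.
  \end{equation}
  By Lemma~\ref{thm:fibre}, applied to the residue field, $F'_\qq$ is
  homotopy equivalent to a minimal free complex of length~$\pi_{w(\qq)}$.

  If $F'$ is a resolution, it follows that $\pd M(L;x)_\qq=\pi_{w(\qq)}$. So
  $\kappa$ is the syzygy order by \eqref{eq:syz-pd} and~\eqref{eq:kappa},
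  and in particular it is non-negative.

  Now assume $\kappa\ge0$. If $F'$ is not a resolution, choose $\qq$ minimal
  in the support of $\bigoplus_{i>0}H_i(F')$. The minimal complex at~$\qq$
  has length at most $\hgt\qq=\operatorname{depth}R_\qq$, and its homology
  in positive degrees has finite length. The acyclicity lemma of
  Peskine--Szpiro \cite[Lemme~1.8]{PS} says that this homology then
  vanishes, a contradiction.
\end{proof}

The case $\kappa<0$ is settled by a variant of the classical proof that
Koszul homology is rigid, compare~\cite{Auslander}.

\begin{lemma}
  \label{thm:rigid}
  If $x_r\ne0$ and $M(L;x)$ is torsion-free, then $F(L)\otimes_AR$ is a
  resolution.
\end{lemma}

\begin{proof}
  A finite set of homogeneous generators of~$M(L)^\vee$ defines a map
  $\varepsilon\colon M(L)\to F_{-1}$ to a graded free module, with
  $\varepsilon^\vee$ surjective. By Lemma~\ref{thm:fibre} and because
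  $\pi_r=0$, the module~$M(L)$ becomes projective after inverting~$y_r$. So
  $\varepsilon$ becomes split injective. The kernel
  of~$\varepsilon\otimes_AR$ is therefore annihilated by a power of~$x_r$,
  and it vanishes by assumption. If $\tilde F$ denotes the complex
  $F(L)\to F_{-1}$, this means that $H_0(\tilde F\otimes_AR)=0$.

  Let $C^0=\tilde F\otimes_\kk R$ and $C^j=C^{j-1}/(y_j-x_j)\,C^{j-1}$, so
  that $C^r=\tilde F\otimes_AR$. Since $C^{j-1}$ is free over
  $R[y_j,\dots,y_r]$, we have exact sequences
  \begin{equation}
    H_i(C^{j-1})\xrightarrow{\,y_j-x_j\,}H_i(C^{j-1})\longrightarrow
    H_i(C^j)\longrightarrow H_{i-1}(C^{j-1}).
  \end{equation}
  Descending induction on~$j$ and the graded Nakayama lemma give
  $H_0(C^j)=0$ for all~$j$. By Proposition~\ref{thm:resolution} we have
  $H_i(C^0)=0$ for $i\ge1$. Ascending induction now gives $H_i(C^j)=0$ for
  all $i\ge1$ and all~$j$. The case $j=r$ is our claim.
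\end{proof}

We call $J\in L$ \emph{$I$-critical of index~$i$}, where $1\le i\le\#I$, if
$I\cap\piv J$ consists of the $i$~largest elements of~$I$.

\begin{theorem}
  \label{thm:algebraic}
  Let $L$ be a shifted family.
  \begin{enumerate}
  \item The syzygy order of~$M(L;x)$ is $\mu_I(L)-1$.
  \item Assume that $M(L^*;x)$ is torsion-free, and let $i\ge1$. Then
    $\Ext^i_R(M(L^*;x),R)$ is non-zero if and only if $L$ contains an
    $I$-critical set of index~$i$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Suppose that $x_j=0$ for all $j$ in some $Z\subset[r]$. Then
  $Z\cap I=\emptyset$, and $d$ does not change the intersection of a set
  with~$Z$. Hence
  \begin{equation}
    \label{eq:split}
    M(L;x)\cong\bigoplus_{B\subset Z}M\bigl(L|B;(x_j)_{j\notin Z}\bigr),
    \qquad
    L|B=\{\,W\subset Z^c\mid W\cup B\in L\,\}.
  \end{equation}
  Each $L|B$ is a shifted family on the ordered set~$Z^c$. The pivots of
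  $W\in L|B$ are the pivots of $W\cup B\in L$ outside~$Z$, and
  $L^*|B=(L|(Z\setminus B))^*$. So both claims hold for~$L$ if they hold for
  all~$L|B$.

  Let $\bar x$ be the sequence in $\kk[y_j\mid j\in I]$ with $\bar x_j=y_j$
  for $j\in I$ and $\bar x_j=0$ otherwise. It has the same set~$I$ as~$x$.
  Taking $Z=I^c$ and using Theorem~\ref{thm:ext}, we obtain both claims
  for~$\bar x$.

  In general, \eqref{eq:split} allows us to discard all vanishing~$x_j$. If
  none is left, there is nothing to prove. So assume $x_r\ne0$. Then
  $r\in I$, and $\bar x_r\ne0$ as well. By Lemmas \ref{thm:acyclic}
  and~\ref{thm:rigid},
  \begin{equation}
    \syzord M(L;x)=\max(\kappa,0).
  \end{equation}
  According to~\eqref{eq:def-g}, $\kappa$ depends only on $L$ and~$I$. The
  syzygy order is therefore the same for $x$ as for~$\bar x$, which
  proves~(1).

  In the situation of~(2), Lemma~\ref{thm:rigid} shows that the $\Ext$
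  modules are computed by the complex~\eqref{eq:dual-complex} over~$R$. Thus
  the torsion module $\Ext^i_R(M(L^*;x),R)$ is the kernel of a map from
  $\CC(L^i)/\DD(L^{i-1})$ to a free module. It is therefore the torsion
  submodule of this quotient, which differs from $M(L^{i-1};x)$ by a free
  summand. By~(1), it vanishes if and only if $\mu_I(L^{i-1})>1$. Again
  by~(1), $M(L^*;\bar x)$ is torsion-free, so the same criterion holds
  for~$\bar x$. Hence (2) for~$x$ follows from (2) for~$\bar x$.
\end{proof}

\section{Big polygon spaces}
\label{sec:big}

Let $G$, $R$, $V$ and~$x$ be as in the introduction. We write $X=X(\ell;V)$
and $L$ for the family of long sets. For the standard action, the following
sequence is due to Franz \cite[Sec.~4]{Franz15}, and its splitting goes back
to Puppe \cite[Lemma~3.12]{Puppe}.

\begin{proposition}
  \label{thm:sequence}
  There is an exact sequence of $R$-modules
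  \[
    0\longrightarrow M(L;x)\longrightarrow\HG^*(X)\longrightarrow
    \ker f_L\longrightarrow0.
  \]
  It splits if $G$ is a torus.
\end{proposition}

\begin{proof}
  Regard $U=\C^p$ as a Euclidean space of dimension $n=2p$. Let $S\subset U$
  and $S_j\subset U\oplus V_j$ be the unit spheres, so that $S\subset S_j$.
  On $P=S_1\times\dots\times S_r$, with coordinates $v_j=(u_j,z_j)$, consider
  the invariant map $\phi=\sum_j\ell_ju_j$ and the functions
  $\phi_e=\langle\phi,e\rangle$ for $e\in S$. At a critical point
  of~$\phi_e$ we have $v_j=\pm e$ whenever $\ell_j>0$, and so $\phi\ne0$ by
  genericity. Thus $X=\phi^{-1}(0)$ is a regular level set. A small
  perturbation of~$\ell$ does not change it as a $G$-manifold, so we may
  assume $\ell_1>0$. By the Thom isomorphism,
  $\HG^*(X)\cong\HG^{*+n}(P,P\setminus X)$. It therefore suffices to find
  the kernel and cokernel of the restriction map
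  $\rho\colon\HG^*(P)\to\HG^*(P\setminus X)$.

  We replace $P\setminus X$ by
  \begin{equation}
    Q=\{\,(v,e)\in P\times S\mid\phi_e(v)>0\,\}.
  \end{equation}
  The projection $Q\to P\setminus X$ is a bundle of open hemispheres and
  induces an isomorphism in equivariant cohomology. The projection $Q\to S$
  is $O(n)$-equivariant, hence a bundle with fibre $P_e=\{\phi_e>0\}$.

  Let $s\in H^{n-1}(S)$ be the orientation class, and let
  $b_j\in\HG^*(S_j\times S)$ be the class dual to the submanifold
  $\{v_j=-e\}$. By the K\"unneth formula, $b_j=a_j-s\,c_j$ with
  $a_j,c_j\in\HG^*(S_j)$. Restriction to $S_j\times\{e\}$ shows that $a_j$
  is dual to a point. Integration over~$S$ shows that $\pm c_j$ is dual to
  $S\subset S_j$. This is the transverse zero set of $z_j\colon S_j\to V_j$,
  so $c_j=\pm x_j$. With suitable orientations we thus have
  \begin{equation}
    \label{eq:a-b}
    a_j=b_j+s\,x_j.
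  \end{equation}
  Write $a_J$ and~$b_J$ for the ordered products over $j\in J$. By the
  Leray--Hirsch theorem, the~$a_J$ form a basis of~$\HG^*(P)$ over~$R$.

  The function~$-\phi_e$ is a Morse function on~$P$. It has one critical
  point for each $J\subset[r]$, with value $\ell(J)-\ell(J^c)$. So $P_e$ has
  the homotopy type of a complex with one cell for each short set. For
  short~$J$ it contains the subproduct $\{v_j=e\text{ for all }j\notin J\}$,
  and up to sign the~$a_J$ are dual to the fundamental classes of these
  subproducts. Hence the~$a_J$ with $J$~short restrict to a basis
  of~$H^*(P_e)$. By Leray--Hirsch again, the classes $b_J$ and~$s\,b_J$ with
  $J$~short form a basis of~$\HG^*(Q)$ over~$R$. For long~$J$ the
  class~$b_J$ vanishes on~$Q$, because $\phi_e(v)<0$ on the submanifold
  $\{v_j=-e\text{ for all }j\in J\}$ dual to it.

  The classes $b_j$ and~$s$ anticommute, and $s^2=0$. So \eqref{eq:a-b}
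  gives
  \begin{equation}
    a_J=b_J+s\sum_{j\in J}(-1)^{\#\{i\in J\,\mid\,i<j\}}\,x_j\,
    b_{J\setminus j}.
  \end{equation}
  This identifies $\rho$ with the map
  \begin{equation}
    \CC(\Delta)\to\CC(\Delta)/\CC(L)\oplus\CC(\Delta)/\CC(L),
    \qquad c\mapsto(c,dc).
  \end{equation}
  Its first component is surjective with kernel~$\CC(L)$. Hence
  $\ker\rho=\ker f_L$ and $\coker\rho\cong\coker f_L$, as required.

  If $G$ is a torus, then $\rho$ is induced by a map of dg~$R$-modules,
  namely of the singular Cartan models \cite[Sec.~5.1]{Franz03},
  \cite[Sec.~3.2]{AFP14}. Its cone computes $\HG^*(P,P\setminus X)$. Both
  models have free cohomology and so receive a quasi-isomorphism from it.
  Two maps out of a free module with zero differential are homotopic if they
  agree in cohomology. The cone is therefore quasi-isomorphic to that
  of~$\rho$, whose cohomology is $\coker\rho\oplus\ker\rho$.
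\end{proof}

From now on we write $M=M(L;x)$, $N=\ker f_L$ and $H=\HG^*(X)$. There is an
exact sequence
\begin{equation}
  \label{eq:N-M}
  0\to N\to\CC(L)\to\CC(\Delta)/\CC(L)\to M\to0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\qq\subset R$ be prime. If $M_\qq$ is free, then so are $N_\qq$
  and~$H_\qq$. Otherwise $\pd N_\qq<\pd M_\qq$ by~\eqref{eq:N-M}, and
  Proposition~\ref{thm:sequence} implies $\pd H_\qq=\pd M_\qq$. So $H$
  and~$M$ have the same syzygy order by~\eqref{eq:syz-pd}. Now apply
  Theorem~\ref{thm:algebraic}\,(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{thm:subtori}]
  Here $x_j$ is the restriction of~$t_j^q$, so the height of
  $(x_j,\dots,x_r)$ is the rank of $t_j,\dots,t_r$ in~$H^2(BG)$. The
  set~\eqref{eq:def-I} is thus the basis chosen greedily from the top. Every
  basis of maximal total length arises in this way after a permutation of
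  indices with equal~$\ell_j$.
\end{proof}

For the standard action we have $x_j=t_j^q$, and $R$ is free over~$A$. The
results of Section~\ref{sec:koszul} then carry over to~$R$ by flat base
change. Let $F_i=F_i(L)\otimes_AR$. Its rank~$n_i$ is the number of sets
that become short after removing $i$~suitable elements, but not fewer.

\begin{theorem}
  \label{thm:structure}
  For the standard action,
  \[
    \HT^*(X(\ell))\cong\coker(F_1\to F_0)\oplus\coker(F_3\to F_2)
    \oplus\bigoplus_{i\ge2}F_i.
  \]
  The first two summands have the minimal free resolutions $F_{\ge0}$
  and~$F_{\ge2}$. In particular, the $i$-th Betti number of the module
  $\HT^*(X(\ell))$ is $n_i+n_{i+2}$ for $i\ge1$, and its projective
  dimension is the smallest size of a long set.
\end{theorem}

\begin{proof}
  Use the bases to write $\CC(L)=\bigoplus_{i\ge1}F_i$. Then $f_L$ is the
  differential of the resolution on~$F_1$, and it vanishes on the other
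  summands. The decomposition and the resolutions now follow from
  Propositions \ref{thm:resolution} and~\ref{thm:sequence}. The largest~$i$
  with $F_i\ne0$ is the number of elements one must remove from~$[r]$ to get
  a short set, which is the smallest size of a long set.
\end{proof}

We turn to the Atiyah--Bredon sequence for a torus~$G$. In positive
characteristic the skeletons are to be understood as in~\cite{AFP21}. They
agree with the usual ones if all isotropy groups are connected, as is the
case for the standard action. Let $AB^*$ be the complex obtained from the
sequence by omitting the term~$H$. Since $X$ is closed and orientable, a
theorem of Allday--Franz--Puppe gives
\begin{equation}
  \label{eq:AFP}
  H^i(AB^*)\cong\Ext^i_R(H,R)\qquad\text{for $i\ge0$,}
\end{equation}
see \cite[Thm.~1.2]{AFP14} and, for positive characteristic,
\cite[Sec.~8]{AFP21}. We put $E_i=\Ext^i_R(M,R)$ for $i\ge1$ and $E_i=0$ for
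$i\le0$.

\begin{theorem}
  \label{thm:AB}
  Let $G$ be a torus and $i\ge-1$. The cohomology of the Atiyah--Bredon
  sequence of~$X(\ell;V)$ at position~$i$ is $E_i\oplus E_{i+2}$. If the
  action is the standard one, or if $\mu_I(\ell)\ge2$, then it vanishes if
  and only if there is no $I$-critical set of index $i$ or~$i+2$.
\end{theorem}

\begin{proof}
  We have $H\cong M\oplus N$. For $i\ge1$, the sequence~\eqref{eq:N-M} gives
  $\Ext^i_R(N,R)\cong E_{i+2}$, so the first claim follows
  from~\eqref{eq:AFP}.

  At the positions $-1$ and~$0$ we need the kernel and cokernel of
  $\eta\colon H\to H^0(AB^*)$. This is the edge map in the spectral sequence
  of the orbit filtration, whose second page is~\eqref{eq:AFP}. The support
  of $\Ext^i_R(H,R)$ has codimension at least~$i$. Hence $\ker\eta$ is
  torsion, and $\coker\eta$ is supported in codimension at least~$2$. It
  follows that $\eta^\vee$ is an isomorphism. Since $H^0(AB^*)\cong H^\vee$
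  is reflexive, $\eta$ can be identified with the canonical map
  $H\to H^{\vee\vee}$. The summand~$N$ is a second syzygy, hence reflexive,
  and $\Tr M\cong M$ by~\eqref{eq:Tr}. So \eqref{eq:bidual} shows that
  $\ker\eta\cong E_1$ and $\coker\eta\cong E_2$.

  The vanishing criterion follows from Theorem~\ref{thm:ext} for the
  standard action, and from Theorem~\ref{thm:algebraic} if
  $\mu_I(\ell)\ge2$.
\end{proof}

Together with the filtration from Theorem~\ref{thm:ext}, this proves
Theorem~\ref{thm:AB-intro}. For example, if $\ell=(1,\dots,1,2)$ and
$r=2m+2\ge4$, the indices of the critical sets are $1$ and~$m+1$. So
\eqref{eq:AB} fails to be exact precisely at the positions $-1$, $1$, $m-1$
and~$m+1$.

\begin{remark}
  For non-standard actions, the condition $\mu_I(\ell)\ge2$ in
  Theorem~\ref{thm:AB} cannot be dropped. Take $\ell=(1,1,1)$, $G=(S^1)^4$
  and $x_j=t_jt_4$. Then $I=\{3\}$, so there is no $I$-critical set of
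  index~$2$ or~$4$, but $E_2\cong R/(t_1,t_2,t_3)$.
\end{remark}

\section{Classification of syzygies of all orders}
\label{sec:class}

In this section we consider the standard action, so that $\HT^*(X(\ell))$ is
a $k$-th syzygy if and only if $\mu(\ell)>k$. We have $r\ge2\mu(\ell)-1$,
since a pivot~$j$ of a long set~$J$ is also a pivot of the long
set~$J^c\cup j$.

\begin{lemma}
  \label{thm:symmetric}
  The family of long sets is invariant under all permutations of the last
  $2\mu(\ell)-1$ indices.
\end{lemma}

\begin{proof}
  Suppose that it is not invariant under the transposition of $j$ and~$j+1$.
  Then there is a set~$Y$ containing neither index such that $Y\cup j$ is
  short and $Y\cup(j+1)$ is long. Both $Y\cup\{j,j+1\}$ and~$Y^c$ are long,
  and both have $j+1$ as their smallest pivot. Each larger index lies in
  exactly one of the two sets. Counting pivots gives
  $r-j+1\ge2\mu(\ell)$, so $j$ is not among the last $2\mu(\ell)-1$ indices.
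\end{proof}

\begin{lemma}
  \label{thm:truncate}
  Assume $\mu(\ell)\ge2$. Then $\ell'=(\ell_1,\dots,\ell_{r-2})$ is generic,
  and $\mu(\ell')=\mu(\ell)-1$. If $L$ and~$K$ are the families of long sets
  for $\ell$ and~$\ell'$, then for $W\subset[r-2]$ we have
  \begin{align}
    W\cup r\in L\iff W\cup(r-1)\in L&\iff W\in K,\label{eq:one}\\
    W\in L&\iff W\in K^\circ,\label{eq:none}\\
    W\cup\{r-1,r\}\in L&\iff W\in K^1.\label{eq:both}
  \end{align}
  In particular, $L$ and~$K$ determine each other.
\end{lemma}

\begin{proof}
  By Lemma~\ref{thm:symmetric}, the two non-zero numbers
  \[
    \ell(W)-\ell([r-2]\setminus W)\pm(\ell_r-\ell_{r-1})
  \]
  have the same sign. So does their mean. This proves that $\ell'$ is
  generic, as well as~\eqref{eq:one}. If $W\in L$, then $W\cup r$ and all
  sets $(W\setminus j)\cup r$ lie in~$L$, whence $W\in K^\circ$. If
  $W\in K^\circ$ were not in~$L$, then $r$ would be the only pivot
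  of~$W\cup r$, which is excluded. This proves~\eqref{eq:none}, and
  \eqref{eq:both} follows by taking complements.

  We claim that for $W\subset[r-2]$ and $i\ge0$,
  \begin{equation}
    \label{eq:distance}
    W\in L^{i+1}\iff W\in K^i.
  \end{equation}
  The implication from right to left follows from~\eqref{eq:one}. For the
  converse, let $W\cup B\in L$ with $\#B\le i+1$. According to whether $B$
  contains none, one or both of $r-1$ and~$r$, we get $W\in K^i$ from
  \eqref{eq:none}, \eqref{eq:one} or~\eqref{eq:both}.

  Let $i\ge1$. By Lemma~\ref{thm:critical}, all members of
  $(L^{i+1})^\circ\setminus L^i$ are subsets of~$[r-2]$. So this family
  equals $(K^i)^\circ\setminus K^{i-1}$ by~\eqref{eq:distance}. Hence the
  critical sets of index~$i+1$ for~$\ell$ correspond bijectively to those of
  index~$i$ for~$\ell'$. As $\ell$ has none of index~$1$,
  Lemma~\ref{thm:mu-critical} gives $\mu(\ell)=\mu(\ell')+1$.
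\end{proof}

For a length vector $a=(a_1,\dots,a_c)$, let $a^{(k)}\in\R^{c+2k}$ be
obtained by appending $2k$~copies of~$a_c$, and put $\theta=a([c])/2$.

\begin{proposition}
  \label{thm:explicit}
  Let $r=c+2k$ with $c\ge1$. Then $\HT^*(X(\ell))$ is a $k$-th syzygy if and
  only if $\ell$ is equivalent to a generic vector~$a^{(k)}$ such that no
  non-empty set $W\subset[c-1]$ and no integer $0\le n<k$ satisfy
  \begin{equation}
    \label{eq:obstruction}
    \theta+n\,a_c<a(W\setminus\max W)
    \quad\text{and}\quad
    a(W)<\theta+(n+1)\,a_c.
  \end{equation}
\end{proposition}

\begin{proof}
  If $\mu(\ell)>k$, then by Lemma~\ref{thm:symmetric} we can replace the
  last $2k+1$ entries of~$\ell$ by their mean without changing the long
  sets. So it is enough to consider $\ell=a^{(k)}$. Half of the total length
  is then $\theta+k\,a_c$.

  Let $W\cup\tau_i$ be critical of index $i\le k$, where $W\subset[r-i]$.
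  Then $W\ne\emptyset$ because $\tau_k$ is short. Also $W\subset[c-1]$,
  because an element of~$W$ of length~$a_c$ would be a pivot. For such~$W$,
  the inequalities~\eqref{eq:obstruction} with $n=k-i$ say precisely that
  $W\cup\tau_i$ is critical of index~$i$. Now use
  Lemma~\ref{thm:mu-critical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
  Applying Lemma~\ref{thm:truncate} $k$~times shows that truncation is well
  defined and injective and that it lowers the syzygy order by~$k$.

  Every chamber in~$\R^c$ contains an integer vector~$a$ with odd sum, and
  then $a^{(k)}$ is generic. The chamber lies in the image if
  \eqref{eq:obstruction} has no solution for some such~$a$. This is
  automatic for $c=1$. For $c\ge2$, any solution satisfies
  \begin{equation}
    \label{eq:necessary}
    \text{$W\setminus\max W\subset[c-2]$ is long for~$a$,}
    \qquad
    a_{\max W}<a_c.
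  \end{equation}
  So the image contains all chambers for which $\{c-1,c\}$ is long. Given a
  length vector $b\in\Z^{c-1}$ with odd sum and a large integer~$y$, this
  applies to
  \[
    a=(b_1,\dots,b_{c-2},y,y+b_{c-1}).
  \]
  For $W\subset[c-2]$, the set $W\cup c$ is long for~$a$ if and only if
  $W\cup(c-1)$ is long for~$b$. Hence the chamber of~$a$ determines that
  of~$b$, and the image has at least $N_{c-1}$ elements.

  Now let $2\le c\le6$, and assume that $\{c-1,c\}$ is short. Then all sets
  of size~$2$ are short, which forces $c\ge5$. If $c=5$, we can take
  $a=(1,1,1,1,1)$. If $c=6$ and $\{2,3,4\}$ is long, we can take
  $a=(0,1,1,1,1,1)$. In both cases \eqref{eq:necessary} cannot hold. There
  remains the case where $c=6$ and $\{2,3,4\}$ is short. Here
  \eqref{eq:necessary} forces $W=[5]$. Adding a large integer to all entries
  of~$a$ changes neither the chamber nor the parity of the sum, so we may
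  assume $\theta>2a_6$. Since $\{4,5,6\}$ is long, we get
  \begin{equation}
    a([4])-\theta=\theta-a_5-a_6<a_6<\theta-a_6=a([5])-\theta.
  \end{equation}
  The two inequalities in~\eqref{eq:obstruction} would now imply $n<1$ and
  $n>0$. So there is no solution, and truncation is bijective for $c\le6$.

  Finally let $c\ge7$ and $k\ge1$. We show that the chamber of
  \[
    (0,\dots,0,1,1,1,1,1,1,3)\in\R^c
  \]
  is not in the image. By Lemma~\ref{thm:truncate} we may assume $k=1$.
  Suppose that $\ell\in\R^{c+2}$ is a preimage, and divide the six indices
  with entry~$1$ into pairs $D_1$, $D_2$, $D_3$. By~\eqref{eq:none}, the set
  $D_1\cup D_2\cup D_3$ is long for~$\ell$ and $D_1\cup D_2\cup c$ is short.
  So $\ell(D_3)>\ell_c$. By~\eqref{eq:one}, the set $D_1\cup\{c,r\}$ is long
  and $D_1\cup D_3\cup r$ is short. So $\ell_c>\ell(D_3)$, a contradiction.
\end{proof}

For instance, the five chambers of syzygy order~$m-2$ in~$\R^{2m+1}$ are
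represented by the vectors~$a^{(m-2)}$, where $a$ is one of
\[
  (0,0,0,0,1),\quad(0,1,1,1,2),\quad(1,1,1,1,3),\quad(1,1,1,2,2),
  \quad(1,1,2,2,3).
\]

\section{The real case}
\label{sec:real}

Let $U=\R^n$ with $n\ge2$, and let $V_1,\dots,V_r$ be non-zero orthogonal
representations of~$G$. We still assume that $R=H^*(BG)$ is polynomial.
Taking $u_j\in U$ and $z_j\in V_j$ in~\eqref{eq:def-X} defines a
$G$-manifold~$Y(\ell;V)$.

\begin{theorem}
  \label{thm:real}
  Assume either that $\kk$ has characteristic~$2$, or that $U$ and all~$V_j$
  have even dimension and $G$ preserves their orientations. Define $I$
  by~\eqref{eq:def-I} in terms of the Euler classes of the~$V_j$. Then
  \[
    \syzord\HG^*(Y(\ell;V))=\mu_I(\ell)-1.
  \]
\end{theorem}

\begin{proof}
  In the proof of Proposition~\ref{thm:sequence}, the complex structures
  served only to provide invariant orientations and to make the classes
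  $b_j$ and~$s$ anticommute. Under either assumption, both properties hold
  with coefficients in~$\kk$. So we get the same exact sequence, and the
  proof of Theorem~\ref{thm:main} applies.
\end{proof}

In particular, Corollary~\ref{thm:subtori} holds in characteristic~$2$ for
real big polygon spaces with $n\ge2$ and every subgroup $G\subset(\Z_2)^r$,
with $H^1(BG)$ in place of~$H^2(BG)$. The case $G=(\Z_2)^r$ is the result of
Franz--Huang \cite[Sec.~5]{FH}.

\begin{remark}
  Let $G$ be connected and $\kk$ of characteristic different from~$2$. In
  the even-dimensional case of Theorem~\ref{thm:real} we may then let $G$
  act orthogonally on~$U$ as well, say with Euler class~$x_0$. Write
  $Y=Y(\ell;V)$.

  If $x_0=0$, the class~$s$ lifts to~$\HG^*(S)$, and the lift has square
  zero since its degree is odd. The proof of Proposition~\ref{thm:sequence}
  goes through with Leray--Hirsch in place of the K\"unneth formula, so the
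  syzygy order is still $\mu_I(\ell)-1$. If $x_0\ne0$ and $x_j\ne0$ for some
  $j\ge1$, then $x_0x_j$ annihilates $\HG^*(S_j)$ and hence~$\HG^*(Y)$, so
  the order is~$0$. If $x_0\ne0$ and $x_1=\dots=x_r=0$, then $\HG^*(P)$ is
  free of rank~$2^r$, while $x_0$ annihilates $\HG^*(P\setminus Y)$. So
  $\HG^*(Y)$ has rank~$2^r$. This is the dimension of~$H^*(Y)$, by the exact
  sequence for the trivial group. The Serre spectral sequence therefore
  degenerates, and $\HG^*(Y)$ is free.
\end{remark}

\end{document}
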